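\documentclass[english]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Mat{\operatorname{Mat}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\diag{\operatorname{diag}}
\def\O{\mathcal O}
\def\Y{\mathcal Y}
\def\z{\mathbb Z}
\def\q{\mathbb Q}
\def\f{\mathbb F}
\def\g{\mathbb G}
\def\Fbar{\overline F}
\def\fbar{\overline{\mathbb F}}
\def\qbar{\overline{\mathbb Q}}

\title{A counterexample to Zarhin's conjecture from two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{11G10, 14G17, 14K02, 14K10 (MSC2020)}

\begin{document}

\begin{abstract}
We give a short proof of B\"ultel's theorem on Abelian $6$-folds with connected monodromy group $\g_m\times\SO(3)^2$. The example is the generic member of a family through infinitely many varieties isogenous to one product of elliptic curves. The argument needs no deformation theory and applies in every positive characteristic, including $2$.
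\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an Abelian variety $Y$ over a finitely generated field $F$ with separable closure $\Fbar$, and a prime $\ell\neq\operatorname{char}(F)$. The Zariski closure of the image of $\Gal(\Fbar/F)$ in the general linear group of the rational Tate module $V_\ell Y$ is the $\ell$-adic monodromy group $G_{Y,\ell}$. We write $G_{Y,\ell}^\circ$ for its neutral component and $\End^0$ for $\q\otimes\End$. In positive characteristic Zarhin and Mori proved the following (\cite{zarhin76}, \cite[Th\'eor\`eme XII.2.5]{mb}):
\begin{itemize}
\item
$V_\ell Y$ is a semisimple representation of $G_{Y,\ell}$.
\item
Its algebra of $G_{Y,\ell}$-linear endomorphisms is $\q_\ell\otimes\End(Y)$.
\end{itemize}
Zarhin's conjecture about microweights \cite[Subsection 0.4]{zarhin85} predicts that the simple factors of $G^\circ_{Y,\ell,\qbar_\ell}$ are classical and act through sums of trivial and minuscule representations. Pink proved it in characteristic $0$ \cite[Corollary 5.11]{pink}, and a preprint of Broe and Jiang proves it in positive characteristic for $\dim Y\leq4$ \cite{bj}. In general it is false, as B\"ultel showed in \cite{b05} and \cite{b22}. The purpose of this note is a simpler proof of the following result, which for odd $p$ is \cite[Theorem 1.1]{b22}. It contradicts the conjecture because $0$ is a weight of the standard representation of $\SO(3)$.

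\begin{thm}
\label{main}
Let $p$ be any prime. There are a finitely generated field $F\supset\f_p$ and an Abelian $6$-fold $Y/F$ such that, for all primes $\ell\neq p$, the group $G_{Y,\ell}^\circ$ is a $\q_\ell$-form of $\g_m\times\SO(3)^2$. In a suitable basis its representation on $\qbar_\ell\otimes V_\ell Y$ is
$$(z,g_1,g_2)\longmapsto\diag(zg_1,zg_1,zg_2,zg_2).$$
\end{thm}

As in \cite{b22}, the task is to find a $6$-fold whose endomorphism algebra is a totally definite quaternion algebra $D$ over a real quadratic field. The degenerations of Oort and van der Put \cite{op} cannot provide one, because their toric rank would be a multiple of $[D:\q]=8$. B\"ultel writes down a graded symmetric Dieudonn\'e module, realizes it on a supersingular $6$-fold, and deforms the latter by means of Zink's displays and the Serre--Tate theorem. He then excludes further endomorphisms by a case analysis involving Newton polygons, canonical lifts and the classification of endomorphism algebras of $3$-folds. Tafazolian's recent construction of simple Abelian varieties with prescribed ratio $2\dim Y/[\End^0(Y):\q]$ also rests on deforming $p$-divisible groups \cite{taf}.

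We let $D$ act on the product $X$ of four ordinary and two supersingular elliptic curves. By isogenies we make the denominator of the projector onto the supersingular part arbitrarily large, while keeping an order of $D$ and the degree of a polarization. Infinitely many of the resulting varieties lie in one irreducible family. The projector cannot come from the generic fiber, since its denominators would then be bounded, and a few lines of algebra show that this leaves only $D$. The existence of the family requires only that Mumford's moduli schemes and Grothendieck's Hilbert schemes are of finite type.

The choice of $D$ and the strategy of subsection \ref{conclusions}, which passes from endomorphisms to monodromy, are B\"ultel's. Playing isogenies that preserve the degree of a polarization against a finiteness statement goes back to Tate \cite{tate}. Our varieties lie in a Hecke orbit, and the principle that the closure of a non-supersingular Hecke orbit has large monodromy is due to Chai \cite{chai}, although we do not use his theorems. Bounding a generic endomorphism algebra by specializing it and excluding idempotents also occurs in \cite{taf}, where they are excluded by slopes. The $G_2$-examples of \cite{b05} and \cite[Section 3]{b22} are a separate result, which we do not treat.

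\section{The example}

Put $k=\fbar_p$, and fix an ordinary elliptic curve $E_o$ and a supersingular elliptic curve $E_s$ over $k$. By Deuring \cite{deuring}, $L:=\End^0(E_o)$ is an imaginary quadratic field in which $p$ splits, and $H:=\End^0(E_s)$ is the quaternion algebra over $\q$ ramified exactly at $p$ and $\infty$. Let $K=\q(\sqrt m)$ be a real quadratic field in which $p$ does not split, for instance $\q(\sqrt p)$. Then
$$D:=K\otimes H$$
is a totally definite quaternion algebra over $K$, hence a skew field of dimension $8$ over $\q$. We denote its main involution by $*$.

\subsection{Some quaternionic actions}

The field $L$ does not split $H$, because it embeds into $\q_p$. The quartic field $KL$ is totally imaginary and has even local degrees above $p$. Thus it splits $H$ at every place, and therefore globally, by the Albert--Brauer--Hasse--Noether theorem. Using $K\subset\Mat_2(\q)$ we obtain embeddings
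$$D\subset KL\otimes H\cong\Mat_2(KL)\subset\Mat_4(L)\qquad\text{and}\qquad D\subset\Mat_2(H).$$
Together they make $D$ a subalgebra of
$$R:=\End^0(X)=\Mat_4(L)\times\Mat_2(H),\qquad\text{where }X:=E_o^4\times E_s^2.$$
We fix the order $\O:=D\cap\End(X)$ of $D$ and the central idempotent $e:=(0,1)$ of $R$.

\begin{lem}
\label{algebra}
If $B$ is a semisimple algebra with $D\subset B\subset R$ and $e\notin B$, then $B=D$.
\end{lem}
\begin{proof}
The two factors of $R$ act faithfully on $L^4$ and $H^2$. Both spaces have dimension $8$ over $\q$, hence dimension $1$ over $D$. In each factor an idempotent commuting with $D$ is therefore $0$ or $1$, so the central idempotents of $B$ are among $0$, $e$, $1-e$ and $1$. As $e\notin B$, the algebra $B$ is simple, and it maps injectively to both factors.

Since $\Mat_2(H)$ has dimension $2$ over $D$, either $B=D$ or $B\cong\Mat_2(H)$. In the second case we get a homomorphism $L\otimes\Mat_2(H)\rightarrow\Mat_4(L)$ of simple $L$-algebras of dimension $16$. It must be an isomorphism, which is impossible because $L$ does not split $H$.
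\end{proof}

The next lemma is a standard averaging argument. A superscript $t$ denotes duality of Abelian varieties.

\begin{lem}
There is a polarization $\lambda$ of $X$ whose Rosati involution induces $*$ on $D$.
\end{lem}
\begin{proof}
Let $1,\alpha,\beta,\alpha\beta$ be a standard quaternion basis of $H$, and let $\Gamma$ be the $\q$-basis of $D$ formed by these elements and their products with $\sqrt m$. For $\gamma\in\Gamma$ the element $\gamma^*\gamma$ is a positive rational number. Choose any polarization $\lambda'$ of $X$ and put
$$\lambda:=\sum_{\gamma\in\Gamma}\frac{\gamma^t\lambda'\gamma}{\gamma^*\gamma}.$$
After multiplication by a positive integer this is a polarization. Right multiplication by $\delta\in\Gamma$ permutes $\Gamma$ up to rational factors, and such factors do not affect the summands. Hence $\delta^t\lambda\delta=(\delta^*\delta)\lambda$, that is $\lambda^{-1}\delta^t\lambda=\delta^*$.
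\end{proof}

We fix such a $\lambda$, and from now on $*$ denotes its Rosati involution on all of $R$.

\subsection{On a sequence of isogenies}

By Dirichlet's theorem there is a prime $q\neq p$ which splits in $L$ and is inert in $K$. Write $T:=T_qX\subset V:=V_qX$. Taking adjoints for the Weil pairing of $\lambda$ extends $*$ to $\End_{\q_q}(V)$.

\begin{lem}
\label{nilpotent}
There is a nilpotent $N\in\End_{\q_q}(V)$ which satisfies $N^*=-N$ and commutes with $D$, but not with $e$.
\end{lem}
\begin{proof}
The center of $\q_q\otimes R$ is $(\q_q\otimes L)\times\q_q\cong\q_q^3$. Call its primitive idempotents $e_+$, $e_-$ and $e$. The positive involution $*$ fixes $e$ and is complex conjugation on $L$, so it interchanges $e_+$ and $e_-$. In particular the three summands of
$$V=e_-V\oplus eV\oplus e_+V$$
all have dimension $4$. They are modules over the simple algebra $\q_q\otimes D$, so they are isomorphic. Hence there is an endomorphism $f=e_+fe\neq0$ of $V$ commuting with $D$. Its adjoint $f^*=ef^*e_-$ also commutes with $D$, since $*$ preserves $D$. Now $N:=f-f^*$ maps
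$$e_-V\longrightarrow eV\longrightarrow e_+V\longrightarrow0,$$
so it is nilpotent, and it does not preserve $eV$.
\end{proof}

\begin{prop}
\label{sequence}
There are polarized Abelian varieties $(X_n,\lambda_n)$ over $k$, for $n\geq1$, and quasi-isogenies $\phi_n:X_n\dashrightarrow X$ with the following properties, where $\End^0(X_n)$ is identified with $R$ by means of $\phi_n$:
\begin{itemize}
\item[(i)]
$\lambda_n=\phi_n^t\lambda\phi_n$ and $\deg\lambda_n=\deg\lambda$.
\item[(ii)]
$\O\subset\End(X_n)$.
\item[(iii)]
For each integer $c>0$ only finitely many $n$ satisfy $ce\in\End(X_n)$.
\end{itemize}
\end{prop}
\begin{proof}
By lemma \ref{nilpotent} the automorphism $u_n:=\exp(q^{-n}N)$ of $V$ has determinant $1$, preserves the Weil pairing and commutes with $D$. Choose $r$ with $T\subset q^{-r}u_nT$, let $\pi:X\rightarrow X_n$ be the quotient by the finite subgroup $q^{-r}u_nT/T$ of $V/T=X(k)[q^\infty]$, and put $\phi_n:=q^r\pi^{-1}$. This is an isomorphism up to $q$-power isogeny which identifies $T_qX_n$ with $u_nT$. Its degree is $1$, because $\det u_n=1$.

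Recall that an element of $\Hom(A,A')[\frac1q]$ is a homomorphism of Abelian varieties if and only if it maps $T_qA$ into $T_qA'$. As $\O$ preserves $u_nT$, we get (ii). As the Weil pairing is integral on $u_nT$, the map $\lambda_n:=\phi_n^t\lambda\phi_n$ is a homomorphism. It is a polarization because a positive multiple of it is one, and (i) follows.

Finally, $ce\in\End(X_n)$ implies $u_n^{-1}eu_n\in c^{-1}\End_{\z_q}(T)$. In a basis of $T$, some matrix entry of
$$\exp(-xN)\,e\,\exp(xN)=e+x(eN-Ne)+\cdots$$
is a non-constant polynomial in $x$. Its $q$-adic absolute value at $x=q^{-n}$ tends to infinity with $n$, which proves (iii).
\end{proof}

\subsection{Families}

We use three general facts.
\begin{itemize}
\item[(a)]
Polarized Abelian schemes over $k$-schemes, with given dimension, given degree of polarization and a level structure of fixed sufficiently large level prime to $p$, have a quasi-projective fine moduli scheme. The degree may be divisible by $p$ \cite[Theorem 7.9]{git}.
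\item[(b)]
Let $\mathcal A$ be flat and projective over a Noetherian scheme $M$, with a relatively ample line bundle $\mathcal L$. The morphisms $\mathcal A\rightarrow\mathcal A$ whose graphs have a given Hilbert polynomial for $\mathcal L\boxtimes\mathcal L$ are represented by a quasi-projective $M$-scheme \cite[Section 4.c]{fga}.
\item[(c)]
For an Abelian scheme over a normal integral Noetherian base, all endomorphisms of the generic fiber extend over the base \cite[Proposition I.2.7]{fc}. Restriction of endomorphisms to any fiber is injective \cite[Corollary 6.2]{git}.
\end{itemize}

\begin{lem}
\label{family}
There is a polarized Abelian scheme $\Y$ with $\O$-action over an integral $k$-scheme $S$ of finite type such that, for infinitely many $n$, the pair $(X_n,\lambda_n)$ with its $\O$-action is the fiber at a point $s_n\in S(k)$.
\end{lem}
\begin{proof}
By (a) all $(X_n,\lambda_n)$ are fibers of one polarized Abelian scheme $\mathcal A$ over a quasi-projective $k$-scheme $M$. Let $\mathcal L$ be the pull-back of the Poincar\'e bundle along the graph of the polarization. It is relatively ample and induces $2\lambda_n$ on $X_n$ \cite[Proposition 6.10]{git}. By Riemann--Roch \cite[Section 16]{mumford} the graph of $a\in\O$ in $X_n\times X_n$ has the Hilbert polynomial $d\,x^6$, where $d>0$ and
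$$d^2=\deg(2\lambda_n+2a^t\lambda_na)=\deg(2\lambda)\deg(1+a^*a).$$
This does not depend on $n$.

Apply (b) to each member of a $\z$-basis of $\O$, and form the fiber product over $M$ of the eight resulting schemes. The conditions that the eight morphisms preserve the zero section and define an action of the ring $\O$ cut out a closed subscheme. It is of finite type over $k$, and each $X_n$ defines a point $s_n$ of it. The Zariski closure of these points has finitely many irreducible components, so one of them contains $s_n$ for infinitely many $n$. Let $S$ be this component with its reduced structure, and let $\Y$ be the pull-back of $\mathcal A$.
\end{proof}

\begin{prop}
\label{generic}
Let $\Omega$ be an algebraic closure of $k(S)$. Then $\End^0(\Y_\Omega)=D$, and the Rosati involution of $\Y_\Omega$ is $*$.
\end{prop}
\begin{proof}
Put $B:=\End^0(\Y_\Omega)$. All endomorphisms of $\Y_\Omega$ are defined over a finite extension of $k(S)$. Replace $S$ by its normalization in this extension, and each $s_n$ by a point above it. For infinitely many $n$, fact (c) now gives an embedding
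$$\sigma_n:B\hookrightarrow\End^0(X_n)=R$$
which is the identity on $D$, respects the Rosati involutions and maps $\End(\Y_\Omega)$ into $\End(X_n)$.

The semisimple algebra $B$ has only finitely many central idempotents, so a single integer $c>0$ multiplies all of them into $\End(\Y_\Omega)$. If $e\in\sigma_n(B)$, then $\sigma_n^{-1}(e)$ is one of these idempotents, and therefore $ce\in\End(X_n)$. By part (iii) of proposition \ref{sequence} we can thus choose $n$ with $e\notin\sigma_n(B)$. Lemma \ref{algebra} yields $\sigma_n(B)=D$.
\end{proof}

\subsection{Conclusions}
\label{conclusions}

\begin{proof}[Proof of theorem \ref{main}]
Choose a model $Y$ of $\Y_\Omega$, with its polarization and all its endomorphisms, over a finitely generated subfield $F\subset\Omega$. Let $\ell\neq p$ be any prime, and put $C:=\qbar_\ell$ and $G:=G^\circ_{Y,\ell,C}$. We apply the theorem of Zarhin and Mori over a finite extension of $F$ over which the monodromy group is connected. By proposition \ref{generic} the representation $C\otimes V_\ell Y$ of $G$ is semisimple with commutant $C\otimes D\cong\Mat_2(C)^2$. Consequently
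$$C\otimes V_\ell Y=(C^2\otimes W_1)\oplus(C^2\otimes W_2),$$
where $W_1$ and $W_2$ are irreducible and not isomorphic. The two summands are the eigenspaces of $\sqrt m\in D$. They have the same dimension, since the trace of an element of $\End^0(Y)$ is rational. Hence $\dim W_i=3$.

The summands are orthogonal for the Weil pairing $\psi$, because $*$ fixes $\sqrt m$. On each of them $\psi$ is invariant under $\SL_2(C)=\{a\in\Mat_2(C)\mid a^*a=1\}$. Up to scalars the only $\SL_2(C)$-invariant bilinear form on $C^2$ is the determinant $\omega$, so $\psi$ restricts to $\omega\otimes b_i$ for a non-degenerate form $b_i$ on $W_i$. As $\psi$ and $\omega$ are alternating, $b_i$ is symmetric.

The group $G$ multiplies $\psi$, and hence both $b_i$, by a character $\mu$. This character is non-trivial, because the cyclotomic character of a finitely generated field has infinite image. The group of orthogonal similitudes in three variables is $\g_m\times\SO(3)$. So $G$ acts on $W_i$ by the product of a character $\chi_i$ with $\chi_i^2=\mu$ and a homomorphism $\pi_i:G\rightarrow\SO(3)$. Since $G$ is connected, $\chi_1=\chi_2=:\chi$. We obtain an embedding
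$$(\chi,\pi_1,\pi_2):G\hookrightarrow\g_m\times\SO(3)^2$$
under which the representation has the asserted shape. It remains to prove surjectivity.

A proper connected subgroup of $\SO(3)$ has dimension at most $2$, so it is solvable and stabilizes a line. Both $\pi_i$ are therefore surjective. The group $\SO(3)$ is simple with trivial center, and all its automorphisms are inner. By Goursat's lemma, either $(\pi_1,\pi_2)$ is surjective or $\pi_1$ and $\pi_2$ are conjugate. The latter would give $W_1\cong W_2$. So $(\pi_1,\pi_2)$ is surjective, and taking commutators shows $\SO(3)^2\subset G$. Finally $\chi\neq1$, whence $G=\g_m\times\SO(3)^2$.
\end{proof}

\begin{rem}
Our $Y$ has the same slopes and the same ghost as the example in \cite{b22}. The points $s_n$ lying on the scheme $S$ of lemma \ref{family} are dense in it, and the Newton polygon is constant on a dense open subset. Hence $Y$ has the slopes of $X$, namely $0$, $\frac12$ and $1$, each with multiplicity $4$. The invariants of a maximal torus of $\SO(3)^2$ in $C\otimes V_\ell Y$ have dimension $4$, and the corresponding maximal torus of $G$ acts on them by the square root $\chi$ of $\mu$. Thus the ghost of $Y$, as defined by Cadoret and Tamagawa \cite{ct}, is a supersingular surface.
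\end{rem}

\begin{thebibliography}{99}

\bibitem{bj}
M. Broe, R. Jiang, {\em The Tate conjecture for abelian fourfolds}, preprint arXiv:2611.30237

\bibitem{b05}
O. B\"ultel, {\em Construction of Abelian varieties with given monodromy}, Geom. Funct. Anal. 15(2005), p.634-696

\bibitem{b22}
O. B\"ultel, {\em Further counterexamples to Zarhin's conjecture about microweights}, preprint arXiv:2207.08706

\bibitem{ct}
A. Cadoret, A. Tamagawa, {\em Ghosts and families of abelian varieties with a common isogeny factor}, J. Eur. Math. Soc., doi:10.4171/JEMS/1597

\bibitem{chai}
C.-L. Chai, {\em Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. 1(2005), p.291-303

\bibitem{deuring}
M. Deuring, {\em Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hamburg 14(1941), p.197-272

\bibitem{fc}
G. Faltings, C.-L. Chai, {\em Degeneration of Abelian Varieties}, Springer-Verlag 1990

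\bibitem{fga}
A. Grothendieck, {\em Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, Expos\'e 221

\bibitem{mb}
L. Moret-Bailly, {\em Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129(1985)

\bibitem{mumford}
D. Mumford, {\em Abelian Varieties}, Oxford University Press 1970

\bibitem{git}
D. Mumford, J. Fogarty, F. Kirwan, {\em Geometric Invariant Theory}, third edition, Springer-Verlag 1994

\bibitem{op}
F. Oort, M. van der Put, {\em A construction of an abelian variety with a given endomorphism algebra}, Compos. Math. 67(1988), p.103-120

\bibitem{pink}
R. Pink, {\em $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford-Tate conjecture}, J. reine angew. Math. 495(1998), p.187-237

\bibitem{taf}
S. Tafazolian, {\em Simple abelian varieties with prescribed endomorphism ratio}, preprint arXiv:2611.20040

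\bibitem{tate}
J. Tate, {\em Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2(1966), p.134-144

\bibitem{zarhin76}
Y.G. Zarhin, {\em Abelian varieties in characteristic $p$}, Math. Notes 19(1976), p.240-244

\bibitem{zarhin85}
Y.G. Zarhin, {\em Weights of simple Lie algebras in the cohomology of algebraic varieties}, Math. USSR Izvestiya 24(1985), p.245-281

\end{thebibliography}
\end{document}
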